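# The polarized Hardy–Stein identity for all Lévy processes, with sharp constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogdan, Gutowski and Pietruska-Pałuba proved a polarized Hardy–Stein identity for $p\ge2$ and a class of symmetric pure-jump Lévy processes. They bounded the absolute value of its signed integrand in $L^1$ with the constant $1+2^{p/2}$. We prove the identity for every non-deterministic Lévy process, and for general martingales, and we find the optimal constant. It does not depend on the process and is always less than $3$. For $1<p<2$ we prove the identity, again with the optimal constant, when the second function is nonnegative. Without that restriction, the integral diverges generically for every such process.

## 1. Introduction

Throughout, $1<p<\infty$, $q=p/(p-1)$, $b^{\langle s\rangle}=|b|^s\operatorname{sgn}b$, and
$$\Phi(a,b)=a\,b^{\langle p-1\rangle}.$$
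For a function $\Psi$ on $\mathbb R^2$ put
$$D_\Psi(w,z)=\Psi(z)-\Psi(w)-\nabla\Psi(w)\cdot(z-w),\qquad Q_\Psi(z;h)=\tfrac12\,h\cdot\nabla^2\Psi(z)h .$$
Thus $D_\Phi$ is the Bregman co-divergence $\mathcal J_p$ of [3], and for $b\ne0$
$$Q_\Phi((a,b);h)=(p-1)|b|^{p-2}h_1h_2+\tfrac12(p-1)(p-2)\,a\,b^{\langle p-3\rangle}h_2^2 .$$
On the line $b=0$ we set $Q_\Phi=0$, and also $\nabla\Phi=0$ if $p<2$.

### Known results

The Hardy–Stein identity expresses $\|f\|_p^p$ as a space-time integral of a Bregman divergence along a Markov semigroup $P_t$. Bañuelos, Bogdan and Luks [1] proved it for symmetric pure-jump Lévy processes under the Hartman–Wintner condition. Bañuelos and Kim [2] removed symmetry. Gutowski [8] and Gutowski and Kwaśnicki [9] extended it to regular Dirichlet forms, and Bogdan, Kutek and Pietruska-Pałuba [4] extended it to martingales. These identities concern convex functions, so their integrands are nonnegative.

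To my knowledge, the best result on the polarized identity is due to Bogdan, Gutowski and Pietruska-Pałuba [3, Theorem 4.1 and Proposition 4.4]. They consider a symmetric pure-jump Lévy process with a positive Lévy density $\nu$. They assume the Hartman–Wintner condition, and that the transition densities satisfy $p_t/t\le c\nu$ and $p_t/t\to\nu$ as $t\to0$. For $p\ge2$ and $F=(f,g)\in L^p(\mathbb R^d;\mathbb R^2)$ they prove
$$\int f g^{\langle p-1\rangle}dx=\int_0^\infty\!\!\iint D_\Phi\big(P_tF(x),P_tF(x+y)\big)\,\nu(dy)\,dx\,dt .$$
They also bound the integral of $|D_\Phi|$ by $(1+2^{p/2})\|f\|_p\|g\|_p^{p-1}$. They leave open the removal of symmetry and of the kernel assumptions, and their theorem does not cover $p<2$.

### New results

Let $\xi$ be any non-deterministic Lévy process in $\mathbb R^d$. Let $\nu$ be its Lévy measure and $\sum_j\sigma_jW^j_t$ its Gaussian part. Either one may vanish, but not both. Write $\partial_j$ for the derivative along $\sigma_j\in\mathbb R^d$. For $f\in L^p$ and $t>0$ we use the Borel versions
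$$P_tf(x)=\mathbb Ef(x+\xi_t),\qquad \partial_jP_tf(x)=t^{-1}\mathbb E[W^j_tf(x+\xi_t)],$$
set to zero on the null sets where the expectations do not converge absolutely. For $u=P_tF$ define
$$\Gamma_\Psi[u](x)=\sum_jQ_\Psi(u(x);\partial_ju(x))+\int D_\Psi(u(x),u(x+y))\,\nu(dy),$$
$$|\Gamma|_\Psi[u](x)=\Big|\sum_jQ_\Psi(u(x);\partial_ju(x))\Big|+\int |D_\Psi(u(x),u(x+y))|\,\nu(dy),$$
and
$$V(F)=\int_0^\infty\!\!\int|\Gamma|_\Phi[P_tF]\,dx\,dt.$$
Define $V^+(F)$ and $V^-(F)$ in the same way, but replace both absolute values by positive, respectively negative, parts and integrate only over $\{(t,x):P_tg(x)\neq0\}$.

Let $\mathbb H_p=\mathbb R^2$ for $p\ge2$ and $\mathbb H_p=\mathbb R\times[0,\infty)$ for $p<2$. Set
$$
C_p=\begin{cases}
2\Big(\dfrac{m_p}{p\,q^{p-1}}\Big)^{1/q},&1<p<2,\\[2mm]
1,&p=2,\\[1mm]
2\Big(\dfrac{p-2}{p-1}\Big)^{p-2}q^{p-1}-1,&2<p\le3,\\[2mm]
q^{p-1}-1,&p\ge3,
\end{cases}
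$$
where $m_p=\max_{r\ge0}\{(1+r)^p-r^p-\tfrac p2q^{p-1}r\}$.

**Theorem 1.** *For every non-deterministic Lévy process and every $1<p<\infty$, the following hold.*

*(a) Let $F=(f,g)\in L^p$, with $g\ge0$ if $p<2$. Then*
$$V(F)\le C_p\|f\|_p\|g\|_p^{p-1}\qquad\text{and}\qquad\int fg^{\langle p-1\rangle}dx=\int_0^\infty\!\!\int\Gamma_\Phi[P_tF]\,dx\,dt .$$

*(b) For the given process, $C_p$ cannot be replaced in (a) by a smaller constant.*

*(c) If $p<2$, then $V^+(F)=V^-(F)=\infty$ for all $F$ in a dense $G_\delta$ subset of $L^p(\mathbb R^d;\mathbb R^2)$.*

For example, $C_{3/2}=(37/12)^{1/3}$, $C_3=5/4$ and $C_4=37/27$. We always have $C_p<3$, and $C_p\to e-1$ as $p\to\infty$, whereas the previous bound grows exponentially. The optimal constant is discontinuous at $2$, since $C_p\to3$ as $p\downarrow2$. The sharp constants and the results for $p<2$ appear to be new even for the fractional Laplacian.

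Part (a) comes from a theorem on martingales. Let $M=(X,Y)$ be a càdlàg martingale on $[0,T]$, under the usual conditions. Write the bracket matrix of its continuous part as $d\langle M^c\rangle_s=\sum_jh^j_s\otimes h^j_s\,d\Lambda_s$, with $\Lambda$ continuous and increasing. Put
$$\mathcal A^\Psi_t=\int_0^t\sum_jQ_\Psi(M_s;h_s^j)\,d\Lambda_s+\sum_{0<s\le t}D_\Psi(M_{s-},M_s).$$
This does not depend on the representation of the bracket. Let $\operatorname{Var}$ denote total variation on $[0,T]$.

**Theorem 2.** *If $M$ takes values in $\mathbb H_p$ and $M_T\in L^p$, then*
$$\mathbb E\operatorname{Var}\mathcal A^\Phi\le C_p\|X_T\|_p\|Y_T\|_p^{p-1}\qquad\text{and}\qquad\mathbb E\Phi(M_T)-\mathbb E\Phi(M_0)=\mathbb E\mathcal A^\Phi_T .$$
*The constant is optimal.*

The idea of adding a convex function to control $D_\Phi$ is taken from [3]. We construct an optimal such function and prove its optimality by Burkholder's method [6]. Parabolic martingales are used as in [2]. The lower bounds for a fixed process combine transference in the style of Calderón [7] with Bourgain's idea of separating frequencies [5]. Standard facts of stochastic calculus can be found in [10].

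## 2. The control function

"Homogeneous" will always mean positively homogeneous.

**Lemma 3.** *There is a continuous $p$-homogeneous function $U$ on $\mathbb H_p$ such that $U+\Phi$ and $U-\Phi$ are convex and*
$$0\le U(a,b)\le C_p\big(|a|^p/p+|b|^p/q\big).$$

*Proof.* For $p=2$ take $U=(a^2+b^2)/2$. For $p\ne2$ put
$$\kappa=\begin{cases}2q^{1-p},&p<2,\\ \max\{1,\,2(\frac{p-2}{p-1})^{p-2}\},&p>2,\end{cases}\qquad c=\frac p\kappa,\qquad r_0=\frac1{p-1}.$$
The function $(1+1/s)^s$ increases and equals $2$ at $s=1$. Hence $c<p$ for $p<2$. For $p>2$ we get $c\le p$, $q^{p-1}>2$ and $C_p=\kappa q^{p-1}-1$. We will use
$$\min_{r>0}\frac{(1+r)^p}r=pq^{p-1},\qquad K(A,B):=\min_{r>0}\frac{Ar^p+B}r=(pA)^{1/p}(qB)^{1/q}.\tag{2.1}$$
The first quotient decreases on $(0,r_0]$ and increases afterwards.

We shall construct a function $u$ on $[0,\infty)$ such that
$$(u(r)\pm cr)^{1/p}\text{ are nonnegative and convex},\qquad u(r)\le Ar^p+B,\qquad K(A,B)=cC_p.\tag{2.2}$$

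*Step 1: a convexity criterion.* If $\ell(r)=\alpha r+\beta>0$ and $H=\ell^p+\gamma r$, then
$$HH''-\tfrac1qH'^2=(p-1)\gamma\Big[\alpha\ell^{p-2}\big((p-2)\alpha r-2\beta\big)-\frac\gamma p\Big].\tag{2.3}$$
Where $H>0$, this has the sign of $(H^{1/p})''$. For $H_0(r)=(1+r)^p-2cr$ it has the sign of $\eta(r)-2c/p$, where
$$\eta(r)=(1+r)^{p-2}\big(2-(p-2)r\big),\qquad\eta'(r)=(p-2)(1+r)^{p-3}\big(1-(p-1)r\big).$$

*Step 2: the case $p<2$.* Take $u(r)=(1+r)^p-cr$. Here $2c=pq^{p-1}$, so $H_0\ge0$, with equality only at $r_0$. Moreover $\eta\ge\eta(r_0)=q^{p-1}=2c/p$. Thus $H_0^{1/p}$ is convex on each side of its minimum point $r_0$, and hence convex. Also $(u+cr)^{1/p}=1+r$. Finally $u\le r^p+m_p$ and $K(1,m_p)=cC_p$. This gives (2.2).

*Step 3: the case $p>2$.* Now $2c<pq^{p-1}$, so $H_0>0$. The function $\eta$ starts at $2\ge2c/p$, increases up to $r_0$, and then decreases to $-\infty$. Let $r_1>r_0$ solve $\eta(r_1)=2c/p$. Then $H_0^{1/p}$ is convex on $[0,r_1]$ and its second derivative vanishes at $r_1$.

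Let $\ell=\alpha r+\beta$ be the tangent line to $H_0^{1/p}$ at $r_1$. We have $\alpha>0$, because $H_0'(r_1)>pq^{p-1}-2c>0$. The sign of $\beta$ is that of
$$pH_0(r_1)-r_1H_0'(r_1)=p(1+r_1)^{p-1}-2c(p-1)r_1 .$$
So $\beta\ge0$, because
$$\min_{r>0}\frac{(1+r)^{p-1}}r=(p-1)\Big(\frac{p-1}{p-2}\Big)^{p-2}\ge\frac{2(p-1)}\kappa=\frac{2c(p-1)}p .$$
Define
$$u(r)=\begin{cases}(1+r)^p-cr,&r\le r_1,\\ \ell(r)^p+cr,&r\ge r_1.\end{cases}$$
Then $u\in C^2$, and $(u-cr)^{1/p}$ is convex.

The function $(u+cr)^{1/p}$ is affine on $[0,r_1]$. Since $u\in C^2$, the bracket in (2.3) with $\gamma=2c$ vanishes at $r_1$. In particular $(p-2)\alpha r_1-2\beta>0$, so the bracket increases on $[r_1,\infty)$. Hence $(u+cr)^{1/p}$ is convex too.

With $\tau=1/r$, the quotient $u'(r)/r^{p-1}$ equals
$$p(1+\tau)^{p-1}-c\tau^{p-1}\qquad\text{or}\qquad p\alpha(\alpha+\beta\tau)^{p-1}+c\tau^{p-1}$$
on the two intervals. Both expressions increase with $\tau$. So $u$ is a concave function of the variable $r^p$, and it lies below its tangent in that variable at $r_0$. Since $u(r_0)/r_0=u'(r_0)=pq^{p-1}-c=cC_p$, this reads
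$$u(r)\le cC_p\,r_0\big((r/r_0)^p/p+1/q\big).$$
This gives (2.2).

*Step 4: extension to $\mathbb H_p$.* Let $U_0(a,b)=|b|^pu(|a|/|b|)$, extended continuously to $b=0$. If $v$ is convex and nonnegative, then so are $b\,v(a/b)$ and its $p$-th power for $a,b>0$. Thus $U_0\pm c\Phi$ are convex in the first quadrant. By reflection they are convex in every quadrant of $\mathbb H_p$.

The function $\Phi$ is $C^1$ in the interior of $\mathbb H_p$, and
$$\partial_aU_0(0\pm,b)=\pm(p-c)|b|^{p-1},\qquad\partial_bU_0(a,0\pm)=\pm p\beta|\alpha a|^{p-1}\quad(\text{the latter for }p>2).$$
So along an interior segment that avoids the origin, the derivatives of $U_0\pm c\Phi$ have nonnegative jumps at crossings of the axes. By continuity, $U_0\pm c\Phi$ are convex on $\mathbb H_p$.

We also have $0\le U_0\le A|a|^p+B|b|^p$. Choose $\lambda>0$ with $pA\lambda^p=qB\lambda^{-q}$. The common value is $K(A,B)=cC_p$. Then $U(a,b)=c^{-1}U_0(\lambda a,\lambda^{-1/(p-1)}b)$ has the required properties. ∎

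For $p<2$, let $r_*$ be the point where the maximum $m_p=\max(u(r)-r^p)$ is attained. The derivative $p((1+r)^{p-1}-r^{p-1})-c$ is decreasing and positive at $0$. At $r_0$ it equals $pq^{p-1}(\frac12-p^{1-p})<0$. Therefore
$$0<r_*<r_0.\tag{2.4}$$
It follows that $m_p=(1+r_*)^{p-1}-cr_*/q<q^{p-1}$, so $C_p<2$ for $p<2$. For $2<p\le3$ we have $C_p+1=2q(1-(p-1)^{-2})^{p-2}<4$, and for $p\ge3$ we have $C_p<e-1$. Thus $C_p<3$ for all $p$.

## 3. The inequality and identity of Theorem 2

For an $\mathbb R^2$-valued martingale $M$ with $M_T\in L^p$, define a measure $\mu$ on pairs $(z,h)$, where $z=(a,b)$, by
$$\int k\,d\mu=\mathbb E\int_0^T\sum_jk(M_s,h_s^j)\,d\Lambda_s+\mathbb E\sum_{s>0:\,\Delta M_s\ne0}\int_0^12(1-\theta)\,k(M_{s-}+\theta\Delta M_s,\Delta M_s)\,d\theta .$$
Then
$$h_2=0\quad\mu\text{-a.e. on }\{b=0\}.\tag{3.1}$$
For the first term this follows from the occupation formula, which gives $\int 1_{\{Y_s=0\}}d\langle Y^c\rangle_s=0$. For the second, a segment with $\Delta Y_s\ne0$ meets $\{b=0\}$ at most once.

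Suppose that $\Psi$ is $C^2$ near a closed convex set in which $M$ takes its values, and that $|\Psi(z)|\le C(1+|z|)^p$ on that set. If $Q_\Psi$ is nonnegative or $\mu$-integrable, then
$$\int Q_\Psi\,d\mu=\mathbb E\Psi(M_T)-\mathbb E\Psi(M_0).\tag{3.2}$$
Indeed, Itô's formula shows that $\Psi(M)-\Psi(M_0)-\mathcal A^\Psi$ is a local martingale, and Taylor's formula gives
$$D_\Psi(w,z)=\int_0^12(1-\theta)\,Q_\Psi(w+\theta(z-w);z-w)\,d\theta.\tag{3.3}$$
Take expectations along a localizing sequence. Doob's inequality provides an integrable majorant for $\Psi(M)$, and monotone or dominated convergence applies to $\mathcal A^\Psi$.

Now let $M$ be $\mathbb H_p$-valued.

*The inequality.* Let $\rho_\varepsilon$ be a smooth probability density supported in $\{|w|\le\varepsilon,\ w_2\ge\varepsilon/2\}$. Put $\tilde U_\varepsilon(z)=\int U(z+w)\rho_\varepsilon(w)\,dw$, and define $\tilde\Phi_\varepsilon$ likewise. The functions $\tilde U_\varepsilon\pm\tilde\Phi_\varepsilon$ are smooth and convex near $\mathbb H_p$, so $|Q_{\tilde\Phi_\varepsilon}|\le Q_{\tilde U_\varepsilon}$. Also $Q_{\tilde\Phi_\varepsilon}\to Q_\Phi$ where $b\ne0$. Fatou's lemma and (3.2) give
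$$\int|Q_\Phi|\,d\mu\le\mathbb EU(M_T)-\mathbb EU(M_0)\le C_p\big(\mathbb E|X_T|^p/p+\mathbb E|Y_T|^p/q\big).\tag{3.4}$$

Formula (3.3) holds for $\Psi=\Phi$ at every jump of $M$:

- If the segment lies in $\{b=0\}$, both sides vanish.
- If $p\ge2$, then $\nabla\Phi$ is absolutely continuous along every other segment.
- If $p<2$, every other jump has $Y_{s-}>0$, because a nonnegative martingale is absorbed once it or its left limit vanishes. A singularity can then occur only at $\theta=1$. The boundary term there in the integration by parts is $O((1-\theta)^{p-1})$, and it vanishes in the limit.

Therefore $\mathbb E\operatorname{Var}\mathcal A^\Phi\le\int|Q_\Phi|\,d\mu$ and $\mathbb E\mathcal A^\Phi_T=\int Q_\Phi\,d\mu$. Normalizing $X_T$ and $Y_T$ in (3.4) proves the inequality. The case in which one of them vanishes is trivial.

*The identity.* Let $\varpi(z)=(1+|z|)^{p-2}$ if $p\ge2$, and $\varpi(z)=|z|^{p-2}1_{\{z\ne0\}}$ if $p<2$. The Hessian of $(|z|^2+\varepsilon^2)^{p/2}$ is at least $p\min(1,p-1)(|z|^2+\varepsilon^2)^{p/2-1}$ times the identity. Apply (3.2) to this function, taking $\varepsilon=1$ if $p\ge2$ and letting $\varepsilon\to0$ if $p<2$. This gives $\int\varpi|h|^2d\mu<\infty$.

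For $0<\varepsilon\le1$ let $\Psi_\varepsilon(a,b)=ab(b^2+\varepsilon^2)^{p/2-1}$. Then
$$|Q_{\Psi_\varepsilon}|\le C(|b|+\varepsilon)^{p-2}|h_1h_2|+C|a|(|b|+\varepsilon)^{p-3}h_2^2 .$$
We claim that for $b\neq0$, uniformly in $\varepsilon$,
$$|Q_{\Psi_\varepsilon}|\le C\big(|Q_\Phi|+\varpi|h|^2\big).\tag{3.5}$$
This is clear for $p=2$ and for $p\ge3$. For the remaining $p$, put $I=|b|^{p-2}|h_1h_2|$ and $J=|a||b|^{p-3}h_2^2$. Then
$$|Q_{\Psi_\varepsilon}|\le C(I+J+\varpi|h|^2),\qquad J\le C(|Q_\Phi|+I).$$
So it suffices to prove $I\le\delta J+C_\delta\varpi|h|^2$ for every $\delta>0$. If $p>2$ or $|a|\le|b|$, this follows from $|b|^{p-2}\le C\varpi$. Otherwise use
$$I\le\delta J+\frac{|b|^{p-1}}{4\delta|a|}h_1^2,\qquad\frac{|b|^{p-1}}{|a|}\le|a|^{p-2}\le C\varpi .$$
This proves (3.5).

By (3.1), $Q_{\Psi_\varepsilon}=0$ holds $\mu$-a.e. on $\{b=0\}$. Dominated convergence in (3.2) now gives $\int Q_\Phi\,d\mu=\mathbb E\Phi(M_T)-\mathbb E\Phi(M_0)$. ∎

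We also need a special case of the isometry of [4]. Let $p<2$ and $\Psi(a,b)=|b+sa|^p$, with Hessian set to zero on the line $b+sa=0$. For every $\mathbb R^2$-valued martingale with $M_T\in L^p$, the process $\mathcal A^\Psi$ is increasing and
$$\mathbb E\mathcal A_T^\Psi=\mathbb E\Psi(M_T)-\mathbb E\Psi(M_0).\tag{3.6}$$
To see this, reduce to $s=0$ by a linear change of variables. Apply (3.2) to $(b^2+\varepsilon^2)^{p/2}$, whose second derivative lies between $0$ and $p|b|^{p-2}$. Fatou's lemma gives the integrability of $Q_\Psi$. Then (3.1) and dominated convergence give (3.6).

## 4. Proof of Theorem 1(a)

Fix $T>0$ and $F\in L^p(\mathbb R^d;\mathbb R^2)$. For almost every $x$ we have $F(x+\xi_T)\in L^p(\mathbb P)$. Let $M^x_s=\mathbb E[F(x+\xi_T)\mid\mathcal F_s]$ be the associated càdlàg martingale, and put $u_s=P_{T-s}F$.

**Lemma 4.** *For almost every $x$, the following hold almost surely.*

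*(i) $M_s^x=u_s(x+\xi_s)$ and $M^x_{s-}=u_s(x+\xi_{s-})$ for almost every $s$ and at every jump time of $\xi$. The martingale has no other jumps.*

*(ii) $d\langle(M^x)^c\rangle_s=\sum_j\big(\partial_ju_s(x+\xi_s)\big)^{\otimes2}ds$.*

*Proof.* For $F\in C_c^\infty$ this is Itô's formula. In general, choose $F_n\in C_c^\infty$ with $\sum_n\|F_n-F\|_p<\infty$, and put $H=\sum_n|F_n-F|\in L^p$. By Minkowski's inequality, the Borel set
$$Z=\{(t,x):t>0,\ \mathbb E[(1+|W_t|)H(x+\xi_t)]=\infty\}$$
has a null section for every $t$. Off $Z$ we have
$$P_tF_n(x)\to P_tF(x),\qquad\partial_jP_tF_n(x)\to\partial_jP_tF(x).\tag{4.1}$$
Each path has countably many jumps, and almost surely none at $T$. By Fubini's theorem, for almost every $x$ and almost surely, the points $(T-s,x+\xi_s)$ and $(T-s,x+\xi_{s-})$ avoid $Z$ for almost every $s$ and at all jump times.

For almost every $x$ we also have $\mathbb EH(x+\xi_T)^p<\infty$. Let $M^{n,x}$ be the martingale of $F_n$. By the Doob and Burkholder–Davis–Gundy inequalities, the supremum and the quadratic variation of $M^{n,x}-M^x$ tend to zero in probability. Uniform convergence along a subsequence, together with (4.1), gives (i).

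The integrands $\partial_jP_{T-s}F_n(x+\xi_s)$ are Cauchy in $L^2(ds)$ in probability, and (4.1) identifies their limit. The brackets of the continuous parts converge by the Kunita–Watanabe inequality. This gives (ii). ∎

Lemma 4 and the compensation formula for the jumps of $\xi$ give, for almost every $x$,
$$\mathbb E\operatorname{Var}\mathcal A^\Psi(M^x)=\int_0^TP_{T-t}\big(|\Gamma|_\Psi[P_tF]\big)(x)\,dt .$$
When this is finite, the same formula holds with $\mathcal A_T^\Psi$ and $\Gamma_\Psi$ in place of $\operatorname{Var}\mathcal A^\Psi$ and $|\Gamma|_\Psi$.

Let $F$ be $\mathbb H_p$-valued. The operators $P_t$ preserve Lebesgue integrals. Theorem 2 and Hölder's inequality therefore give
$$\int_0^T\!\!\int|\Gamma|_\Phi[P_tF]\,dx\,dt\le C_p\int(P_T|f|^p)^{1/p}(P_T|g|^p)^{1/q}dx\le C_p\|f\|_p\|g\|_p^{p-1}.$$
The identity in Theorem 2 gives, for $\Psi=\Phi$,
$$P_T(\Psi(F))-\Psi(P_TF)=\int_0^TP_{T-t}\big(\Gamma_\Psi[P_tF]\big)\,dt\quad\text{a.e.}\tag{4.2}$$

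Write $\mathbb Ee^{i\zeta\cdot\xi_t}=e^{-t\psi(\zeta)}$. Since $\xi$ is non-deterministic, $\{\operatorname{Re}\psi=0\}$ is a proper closed subgroup of $\mathbb R^d$, and hence a null set. By Plancherel's theorem, $P_T\to0$ strongly in $L^2$ as $T\to\infty$. By interpolation and density the same holds in $L^p$. Integrating (4.2) in $x$ and letting $T\to\infty$ proves Theorem 1(a). ∎

For times $t_0>\dots>t_n=0$ put
$$\Sigma_\Psi(F)=\sum_{k=1}^n\big\|P_{t_{k-1}-t_k}\big(\Psi(P_{t_k}F)\big)-\Psi(P_{t_{k-1}}F)\big\|_1 .$$
Applying (4.2) to each $P_{t_k}F$ gives
$$\Sigma_\Psi(F)\le\int_0^\infty\!\!\int|\Gamma|_\Psi[P_tF]\,dx\,dt\tag{4.3}$$
for $\Psi=\Phi$ and $\mathbb H_p$-valued $F$. If $p<2$, then by (3.6), both (4.2) and (4.3) also hold for all $F\in L^p$ when $\Psi$ is a linear combination of the functions $|b+sa|^p$.

## 5. Transference to dyadic martingales

A *dyadic martingale* is a finite martingale $M_k=M_k(\epsilon_1,\dots,\epsilon_k)$, $0\le k\le n$, where the $\epsilon_k$ are independent symmetric signs. Let $\mathbb E_k$ be the conditional expectation given the first $k$ variables. Put
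$$\mathcal V(M)=\sum_{k=1}^n\mathbb E\big|\mathbb E_{k-1}\Phi(M_k)-\Phi(M_{k-1})\big| .$$

**Lemma 5.** *Let $\mathbb K\subset\mathbb R^2$ be a convex cone, and let $G\ge0$ be continuous and $p$-homogeneous. Suppose that $\Sigma_\Phi(F)\le\int G(F)\,dx$ for all $\mathbb K$-valued $F\in L^p$ and all choices of times. Then $\mathcal V(M)\le\mathbb EG(M_n)$ for every $\mathbb K$-valued dyadic martingale.*

*Proof. Step 1: passage to a torus.* Give $\mathbb T^n=(\mathbb R/2\pi\mathbb Z)^n$ its Haar probability measure. Realize $\epsilon_k$ as a function of $\theta_k$, and $M_n$ as a bounded Borel function $\varphi:\mathbb T^n\to\mathbb K$. Then $M_k=\mathbb E_k\varphi$, where $\mathbb E_k$ now averages over $\theta_{k+1},\dots,\theta_n$.

For $\zeta_1,\dots,\zeta_n\in\mathbb R^d$ put $Lx=(\zeta_1\cdot x,\dots,\zeta_n\cdot x)$, and define
$$S_t\varphi(\theta)=\mathbb E\varphi(\theta+L\xi_t),\qquad P_t^RH(x,\theta)=\mathbb EH(x+\xi_t/R,\theta+L\xi_t).$$
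Let $\chi>0$ be a Gaussian function on $\mathbb R^d$ with $\|\chi\|_p=1$. Apply the hypothesis to $F(x)=\chi(x/R)\varphi(\theta+Lx)$. Integrate in $\theta$ and change variables to $(x/R,\theta+Lx)$. This gives the same inequality for the semigroup $P^R_t$ and the function $\chi\otimes\varphi$ on $\mathbb R^d\times\mathbb T^n$.

The function $\chi$ is bounded and uniformly continuous. Hence, uniformly as $R\to\infty$,
$$P_t^R(\chi\otimes\varphi)\to\chi\otimes S_t\varphi,\qquad P_s^R\big(\Phi(P^R_t(\chi\otimes\varphi))\big)\to\chi^p\otimes S_s\big(\Phi(S_t\varphi)\big).$$
Put $s_k=t_{k-1}-t_k$. Fatou's lemma yields
$$\sum_{k=1}^n\big\|S_{s_k}\big(\Phi(S_{t_k}\varphi)\big)-\Phi(S_{t_{k-1}}\varphi)\big\|_{L^1(\mathbb T^n)}\le\int_{\mathbb T^n}G(\varphi).\tag{5.1}$$

*Step 2: separation of scales.* Given $N$, we choose the $\zeta_k$ and $s_k$ so that, for all $k$ and all $j\in\mathbb Z^n$ with $|j|_\infty\le N$,
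$$\big|e^{-s_k\psi(j_1\zeta_1+\dots+j_n\zeta_n)}-1_{\{j_k=\dots=j_n=0\}}\big|<1/N.\tag{5.2}$$
Start with all frequencies equal to zero, and proceed in the order $k=n,n-1,\dots,1$.

At stage $k$, the inequalities already obtained persist for all small $\zeta_k$, since $\psi$ is continuous. Choose a small $\zeta_k$ such that $\operatorname{Re}\psi(\sum_{l\ge k}j_l\zeta_l)>0$ whenever $j_k\ne0$. This excludes only a null set of choices. By the earlier stages, the real part is then positive whenever $(j_k,\dots,j_n)\ne0$. Now take $s_k$ large enough for (5.2) to hold at index $k$.

The exponential in (5.2) is the Fourier multiplier of the contraction $S_{s_k}$. So as $N\to\infty$, we have $S_{s_k}\to\mathbb E_{k-1}$ strongly in $L^2(\mathbb T^n)$. It follows that $S_{t_k}=S_{s_{k+1}}\cdots S_{s_n}\to\mathbb E_k$ strongly. All functions in (5.1) are uniformly bounded and $\Phi$ is continuous. Thus the left side of (5.1) tends to $\mathcal V(M)$. ∎

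## 6. Proof of Theorem 1(b)

Suppose that the inequality in (a) holds with a constant $C$, and let $G(a,b)=C(|a|^p/p+|b|^p/q)$. By Young's inequality, (4.3) and Lemma 5, we have $\mathcal V(M)\le\mathbb EG(M_n)$ for all $\mathbb H_p$-valued dyadic martingales. Define
$$U(z)=\inf\{\mathbb EG(M_n)-\mathcal V(M):M_0=z\},$$
where the infimum runs over these martingales. Then $0\le U\le G$, and $U$ is $p$-homogeneous. It is even in $a$, and also even in $b$ if $p\ge2$.

Joining almost optimal martingales started at $z\pm h$ by one initial step gives
$$U(z)\le\frac{U(z+h)+U(z-h)}2-\Big|\frac{\Phi(z+h)+\Phi(z-h)}2-\Phi(z)\Big| .$$
Thus $U\pm\Phi$ are midpoint convex and locally bounded, so they are convex in the interior of $\mathbb H_p$. Restricting them to rays shows that they are nonnegative there. The function $\mathcal N=(U+\Phi)^{1/p}$ is nonnegative and $1$-homogeneous, with convex sublevel sets. Hence it is convex there too.

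**The case $p\ge2$.** If $\mathcal N(1,1)\ge\alpha+\beta$ with $\alpha,\beta>0$, then (2.1) gives
$$C+1\ge\mathcal N(1,1)^p\ge q^{p-1}\,p\alpha\beta^{p-1}.\tag{6.1}$$
We obtain such pairs $(\alpha,\beta)$ from two supporting lines.

First, evenness and convexity give $U(a,1)\ge U(0,1)$. Hence $\mathcal N(a,1)^p\ge\mathcal N(0,1)^p+a$. So $\beta=\mathcal N(0,1)$ and $\alpha=\partial_a\mathcal N(0+,1)$ satisfy $p\alpha\beta^{p-1}\ge1$. By convexity $\mathcal N(1,1)\ge\alpha+\beta$, and (6.1) gives $C\ge q^{p-1}-1$. This settles $p=2$ and $p\ge3$.

Next let $p>2$, and put $v(b)=\mathcal N(1,b)$. The convex function $b\mapsto(U-\Phi)(1,b)$ has a nonnegative right derivative at $0$, because $U$ is even in $b$ and $\partial_b\Phi(1,0)=0$. So it is nondecreasing for $b\geq0$. Since $v(b)^p=(U-\Phi)(1,b)+2b^{p-1}$, we get
$$v(b)^p\ge2b^{p-1},\qquad p\,v(b)^{p-1}v'_-(b)\ge2(p-1)b^{p-2}\qquad(b>0).\tag{6.2}$$
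As $v$ is locally Lipschitz on $\mathbb R$, the first inequality forces $v(0)>0$.

Let $\gamma=(p-2)/(p-1)$, so that $0<\gamma<1/q$. Then $v(b)b^{-\gamma}$ tends to infinity at both ends of $(0,\infty)$, and it has a minimum at some $b_0$. At that point,
$$v_-'(b_0)\le\beta:=\gamma v(b_0)/b_0\le v_+'(b_0).$$
Therefore $v(b)\ge\alpha+\beta b$, where $\alpha=v(b_0)/(p-1)$. By (6.2),
$$p\alpha\beta^{p-1}=\gamma^{p-2}\,\frac{p\,v(b_0)^{p-1}\beta}{(p-1)b_0^{p-2}}\ge2\gamma^{p-2}.$$
Now (6.1) gives $C\ge2\gamma^{p-2}q^{p-1}-1$. This settles $2<p\le3$.

**The case $p<2$.** As in Section 2, let $c=pq^{p-1}/2$ and $u(r)=(1+r)^p-cr$. Since $U\ge\Phi$, the convex function $\mathcal N(a,1)$ dominates the concave function $(2a)^{1/p}$ on $(0,\infty)$. So some affine function $\alpha a+\beta$ lies between them. Necessarily $\alpha,\beta>0$, and (2.1) gives $c\alpha\beta^{p-1}\ge1$.

Put $a=c\beta^pr$. Then $\alpha a\ge\beta r$, and
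$$G(a,1)\ge U(a,1)\ge(\alpha a+\beta)^p-a\ge\beta^pu(r).$$
Thus $u(r)\le Ar^p+B:=\beta^{-p}G(c\beta^pr,1)$, and $K(A,B)=cC$. Letting $r\to\infty$ shows that $A\ge1$.

For $r\ge r_*$ we have
$$Ar^p+B\ge u(r_*)+r^p-r_*^p=r^p+m_p\ge K(1,m_p)\,r .$$
For $r<r_*$, by (2.4) and the monotonicity of $u(r)/r$ on $(0,r_0]$,
$$\frac{Ar^p+B}r\ge\frac{u(r)}r\ge\frac{u(r_*)}{r_*}=\frac{r_*^p+m_p}{r_*}\ge K(1,m_p).$$
Hence $cC\ge K(1,m_p)=cC_p$. ∎

Section 4 passes from martingales to semigroups without changing the constant. So $C_p$ is optimal in Theorem 2 as well.

## 7. Proof of Theorem 1(c)

Let $p<2$. The integrands of $V^\pm$ depend continuously on their arguments where $P_tg(x)\ne0$. Every $L^p$-convergent sequence has a subsequence satisfying (4.1) off a set with null sections. By Fatou's lemma, $V^\pm$ are therefore lower semicontinuous on $L^p$. They are also translation invariant and $p$-homogeneous, and $V^-(f,g)=V^+(-f,g)$. By Baire's theorem, it suffices to show that each closed set $\{V^+\le k\}$ has empty interior.

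*Step 1: an interior point gives a uniform bound.* Suppose that $V^+\le k$ on a ball of radius $\varepsilon$. We may assume that its centre $F_0$ lies in $C_c^\infty$. For $\|F\|_p<\varepsilon$, translation invariance gives $V^+(F+F_0(\cdot+x_0))\le k$ for every $x_0$. The functions $P_tF_0$ and $\partial_jP_tF_0$ vanish at infinity. Letting $|x_0|\to\infty$ and using Fatou's lemma gives $V^+(F)\le k$. Consequently,
$$V^+(F)+V^-(F)\le C\|F\|_p^p\qquad\text{for all }F\in L^p.\tag{7.1}$$

*Step 2: averaging over shears.* For $z=(a,b)$ write $z^s=(a,b+sa)$. For $0<\delta\le1$ put
$$\Phi_\delta(z)=\frac1{2\delta}\int_{-\delta}^\delta\Phi(z^s)\,ds=\frac{|b+\delta a|^p-|b-\delta a|^p}{2p\delta}.$$
Let $w_1>0$, and let $s_0=-w_2/w_1$ be the only value of $s$ at which the second coordinate of $w^s$ vanishes. Since $|s-s_0|^{p-2}$ is locally integrable, direct integration gives
$$D_{\Phi_\delta}(w,z)=\frac1{2\delta}\int_{-\delta}^\delta D_\Phi(w^s,z^s)\,ds .$$
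For any finite family of vectors $h^j$ we also have
$$\Big|\sum_jQ_{\Phi_\delta}(w;h^j)\Big|\le\frac1{2\delta}\int_{-\delta}^\delta\Big|\sum_jQ_\Phi\big(w^s;(h^j)^s\big)\Big|\,ds .$$
To check this, put $e(s)=\frac{p-1}2|w_2+sw_1|^{p-2}\sum_j(h_2^j+sh_1^j)^2$, with $e(s_0)=0$. The assertion is that $|e(\delta)-e(-\delta)|\le\int_{-\delta}^\delta|e'|$. This is clear if $|s_0|>\delta$. Otherwise there are two possibilities. Either $e$ tends to infinity at $s_0$, and the integral is infinite. Or $e$ is a multiple of $|s-s_0|^p$, and it is absolutely continuous.

If $f>0$, then $P_tf>0$ almost everywhere. So these two relations, (4.3) and (7.1) give
$$\Sigma_{\Phi_\delta}(F)\le\frac1{2\delta}\int_{-\delta}^\delta(V^++V^-)(f,g+sf)\,ds\le C'\|F\|_p^p,$$
with $C'$ independent of $\delta$. As $\delta\to0$, the $p$-homogeneous functions $\Phi_\delta$ tend to $\Phi$ uniformly on the unit circle. Hence $\Sigma_\Phi(F)\le C'\|F\|_p^p$. Lemma 5, with $\mathbb K=\{a>0\}$, now gives
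$$\mathcal V(M)\le C'\,\mathbb E|M_n|^p\tag{7.2}$$
for all dyadic martingales with positive first coordinate.

*Step 3: a random walk.* Take $M=(1,Y)$, where $Y$ is the simple random walk with step $1/N$, started at $0$ and stopped at $\pm1$. The right side of (7.2) is at most $2^{p/2}C'$. The expected number of visits of $Y$ to $1/N$ is $N-1$, and each visit contributes $(1-2^{p-2})N^{1-p}$ to the sum defining $\mathcal V(M)$. Letting $n\to\infty$ gives
$$(1-2^{p-2})(N-1)N^{1-p}\le2^{p/2}C' .$$
Since $p<2$, this is false for large $N$. The contradiction proves (c). ∎

## References

1. R. Bañuelos, K. Bogdan, T. Luks, *Hardy–Stein identities and square functions for semigroups*, J. Lond. Math. Soc. 94 (2016), 462–478.
2. R. Bañuelos, D. Kim, *Hardy–Stein identity for non-symmetric Lévy processes and Fourier multipliers*, J. Math. Anal. Appl. 480 (2019), 123383.
3. K. Bogdan, M. Gutowski, K. Pietruska-Pałuba, *Polarized Hardy–Stein identity*, arXiv:2309.09856.
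4. K. Bogdan, D. Kutek, K. Pietruska-Pałuba, *Bregman variation of semimartingales*, Electron. J. Probab., doi:10.1214/26-EJP1616; arXiv:2412.18345.
5. J. Bourgain, *Some remarks on Banach spaces in which martingale difference sequences are unconditional*, Ark. Mat. 21 (1983), 163–168.
6. D. L. Burkholder, *Boundary value problems and sharp inequalities for martingale transforms*, Ann. Probab. 12 (1984), 647–702.
7. A. P. Calderón, *Ergodic theory and translation-invariant operators*, Proc. Nat. Acad. Sci. USA 59 (1968), 349–353.
8. M. Gutowski, *Hardy–Stein identity for pure-jump Dirichlet forms*, Bull. Pol. Acad. Sci. Math. 71 (2023), 65–84.
9. M. Gutowski, M. Kwaśnicki, *Beurling–Deny formula for Sobolev–Bregman forms*, arXiv:2312.10824.
10. P. E. Protter, *Stochastic Integration and Differential Equations*, 2nd ed., Springer, 2005.
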